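\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title[Stochastic completeness and percolation]{Stochastic completeness of graphs is invariant under percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every locally finite graph, Bernoulli site and bond
percolation with any positive parameters almost surely preserve both
stochastic completeness and stochastic incompleteness of the physical
Laplacian. More generally, a random graph with independent vertices
and edges is stochastically complete exactly when its mean is.
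Independent identically distributed edge weights with finite positive
mean have the same stability property on all graphs if and only if
their tail is $O(t^{-3/2})$.
\end{abstract}

\maketitle

\section*{Introduction}

The physical Laplacian of a locally finite graph $(V,E)$,
$$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y)),$$
generates the random walk that crosses each available edge at rate
one. The graph is called stochastically incomplete if, from some
starting point, this walk can make infinitely many jumps in finite
time, and stochastically complete otherwise. The geometric study of
this property was begun by Wojciechowski \cite{Woj} and Weber
\cite{Weber}, and was carried over to weighted graphs by Keller and
Lenz \cite{KL}. Sharp sufficient conditions for completeness are now
known in terms of volume \cite{GHM, Folz, HKS}, and there are recent
refinements in terms of capacity \cite{GHHS}.

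Much less is known about which changes of a graph leave the property
intact. Keller and Lenz \cite{KL} and Huang \cite{Huang} showed that
incompleteness survives certain surgeries in which the weighted degree
of the affected part is bounded; Huang's tool is a weak Omori-Yau
maximum principle. Subdivision of edges is treated in \cite{HKS}. There
are good reasons why these results are restrictive. Monotonicity fails,
as every graph is a subgraph of a stochastically complete one
\cite{KL}. Comparison of Dirichlet forms fails too: T. Lyons
\cite{TLyons} found quasi-isometric manifolds of which only one is
stochastically complete, and on a tree it can be enough to double some
of the edge weights (Remark \ref{det-rem}).

In this paper we show that random surgery behaves quite differently,
even when it removes almost everything. Our main result, Theorem
\ref{main}, has the following consequence (Corollary \ref{perc}).

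\begin{quote}
\emph{Let $(V,E)$ be any locally finite graph and let $p,q\in(0,1]$.
Keep each vertex with probability $p$ and each edge with probability
$q$, independently. If $(V,E)$ is stochastically complete, then so is
the remaining graph, almost surely. If $(V,E)$ is stochastically
incomplete, then so is the remaining graph, almost surely.}
\end{quote}

Thus explosion has no percolation phase transition on any graph. The
probabilities may also vary with the vertex and the edge, with no
positive lower bound. The random graph then behaves like an explicit
weighted graph, its mean (Theorem \ref{randomgraph}). In this way every
criterion for weighted graphs becomes a criterion for inhomogeneous
random graphs. For i.i.d.\ edge weights $\xi$ with finite positive mean
we find the exact limit of the phenomenon: stability on all graphs is
equivalent to $\PP(\xi>t)=O(t^{-3/2})$ (Theorem \ref{threehalves}).

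The analogous question for transience has been studied at length, see
\cite{GKZ, PP, BLS}. There the answer depends on the graph, and some
transient trees have only finite clusters for every parameter below one
\cite{RLyons}. For explosion, the closest result known to us is that of
Barlow and Deuschel \cite{BD}, who proved that $\mathbb{Z}^d$ with
i.i.d.\ weights in $[1,\infty)$ is stochastically complete. We know of
no earlier result for arbitrary graphs.

Since no geometric assumption is available, we work with the Green
function alone. We compare the expected number of jumps along each edge
with its mean field value, and show that the discrepancy has finite
energy. For vertex deletion this rests on a new inequality, Theorem
\ref{removal}, which bounds the total effect on the Green function of
removing one vertex at a time. A by-product is a homogenization
estimate whose constants do not depend on the graph (Theorem
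\ref{quant}).

Section 1 fixes the setting and the two random models. Section 2
reduces stability to an energy bound, and Section 3 contains the
deterministic inequalities needed for this bound. The stability
theorems are proved in Section 4 and applied to the physical Laplacian
in Section 5. Section 6 lists some open questions.

\section{Foundations}

As in \cite{KL, Huang}, a graph is a triple $(V,b,\mu)$ where $V$ is
countable, $\mu:V\to(0,\infty)$, and $b:V\times V\to[0,\infty)$ is
symmetric, vanishes on the diagonal and satisfies
$\sum_y b(x,y)<\infty$. It need not be connected or locally finite.
Write $\nabla f(x,y)=f(x)-f(y)$. For bounded $f$ and a parameter
$\lambda>0$ put
$$\Delta f(x)=\frac1{\mu(x)}\sum_y b(x,y)\nabla f(x,y),\qquad
Lf=\mu\,(\Delta+\lambda)f,$$
and $\Gamma f(x)=\sum_y b(x,y)\nabla f(x,y)^2$. Then
\begin{equation}\label{square}
L(f^2)=2fLf-\lambda\mu f^2-\Gamma f .
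\end{equation}
Sums over $x,y$ run over ordered pairs, and $0/0=0$.

Let $W\subseteq V$ be finite. By the maximum principle, a bounded $f$
with $Lf\ge0$ on $W$ and $f\ge0$ off $W$ is nonnegative. The Green
function $G$ of $W$ vanishes off $W\times W$ and satisfies
$LG(\cdot,y)=1_y$ on $W$. We write $Gf(x)=\sum_yG(x,y)f(y)$. The kernel
$G$ is symmetric, positive definite on $W$, nonnegative and increasing
in $W$, and
\begin{equation}\label{green}
G(x,y)\le G(y,y),\qquad G\mu\le1/\lambda .
\end{equation}
The function
$$Hf=f-G(Lf)$$
equals $f$ off $W$ and satisfies $LHf=0$ on $W$. As $W\uparrow V$, the
functions $H1=1-\lambda G\mu$ decrease to the largest solution
$u_\lambda$ of $Lu=0$ with $0\le u\le1$. If $u_\lambda\ne0$, then
maximality gives $\sup u_\lambda=1$.

\begin{thm}[{\cite[Theorem 1]{KL}, \cite[Theorem 2.2]{Huang}}]\label{known}
Stochastic incompleteness is equivalent to each of the following.
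\begin{enumerate}
\item $u_\lambda\neq0$ for some, equivalently every, $\lambda>0$.
\item The weak Omori-Yau maximum principle fails: there are a bounded
$f\ge0$ and $\alpha,c>0$ with $\Delta f\le-c$ on $\{f>\sup f-\alpha\}$.
\end{enumerate}
\end{thm}

The next lemma follows the proof of \cite[Theorem 4.3]{Huang}.

\begin{lem}\label{onevertex}
A stochastically incomplete graph stays incomplete when all edges at
one vertex $o$ are removed.
\end{lem}
\begin{proof}
Let $u=u_\lambda$. The equation $Lu(o)=0$ forces $u(o)<1=\sup u$. On
the set $\{u>\max(u(o),1/2)\}$ we have $\Delta u\le-\lambda/2$, and
removing the edges at $o$ can only decrease $\Delta u$ there. Apply
Theorem \ref{known}.
\end{proof}

We consider two kinds of random graphs $(V,\omega,\mu)$.

\begin{defi}\label{models}
In the \emph{bond model} we are given a graph $(V,b,\mu)$. The weights
$\omega(x,y)=\omega(y,x)\ge0$ are independent for distinct unordered
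pairs and have mean $b(x,y)$. For some constant $K$,
\begin{equation}\label{B}
\E\big[\omega(x,y);\ \omega(x,y)>t\mu(x)\big]\le Kt^{-1/2}\,b(x,y)
\qquad(x,y\in V,\ t>0).
\end{equation}
In this model we set $p\equiv1$.

In the \emph{site model} we are given $\mu$, a function $p:V\to(0,1]$,
and a symmetric $b\ge0$ vanishing on the diagonal, such that
$\sum_yb(x,y)p(y)<\infty$ and
\begin{equation}\label{S}
b(x,y)\le\mu(x)\qquad(x,y\in V).
\end{equation}
We set $\omega(x,y)=\eta_x\eta_yb(x,y)$, where the $\eta_x\in\{0,1\}$
are independent with $\E\eta_x=p(x)$.

In both models the \emph{mean graph} has edge weights $p(x)p(y)b(x,y)$
and measure $p\mu$.
\end{defi}

Objects belonging to the random graph carry a superscript $\omega$, and
those belonging to the mean graph carry a bar. It is convenient to drop
the factor $p(x)$ from $\bar L$ and $\bar\Gamma$, so that
\begin{align*}
\bar Lf(x)&=\sum_yb(x,y)p(y)\nabla f(x,y)+\lambda\mu(x)f(x),\\
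\bar\Gamma f(x)&=\sum_yb(x,y)p(y)\nabla f(x,y)^2 .
\end{align*}
This affects neither \eqref{square} nor the equations that define
$\bar Hf$ and $\bar u_\lambda$. For $o\in V$, the symbols
$\PP_o,\E_o,\Var_o$ refer to the law conditioned on $\eta_o=1$ in the
site model, and to the unconditioned law in the bond model.

\section{A comparison principle}

Fix $\lambda$, a finite set $W$ and $o\in W$. Let $g=G^\omega(o,\cdot)$
and $\rho=\E_og$, and put
$$m(x,y)=\E_o[g(x)\omega(x,y)],\qquad \bar m(x,y)=\rho(x)b(x,y)p(y).$$
Thus $m(x,y)$ is the mean number of jumps from $x$ to $y$ of the walk
killed at rate $\lambda$ and on leaving $W$. We have
$g\le1/(\lambda\mu(o))$, and in the site model $g(x)=0$ unless
$\eta_x=1$. Hence, uniformly in $W$,
\begin{equation}\label{dom}
m(x,y),\ \bar m(x,y)\le\frac{p(x)p(y)b(x,y)}{\lambda\mu(o)p(o)} .
\end{equation}

\begin{defi}
With $D=m-\bar m$, the \emph{defect} is
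$$\delta(\lambda,o,W)=\sum_{x,y}\frac{D(x,y)^2}{m(x,y)+m(y,x)}\in[0,\infty].$$
\end{defi}

\begin{thm}\label{comparison}
Let $\lambda>0$ and $0<\varepsilon\le1/10$. Suppose that
$\delta(\lambda,o,W)\le\varepsilon^2$ for all finite $W$ and all $o\in W$.
\begin{enumerate}
\item For all such $W,o$ and all $f:V\to[0,1]$,
$$|\E_oH^\omega f(o)-\bar Hf(o)|\le3\varepsilon .$$
\item If the mean graph is stochastically complete, then so is the
random graph, almost surely.
\end{enumerate}
\end{thm}
\begin{proof}
For bounded $f$, taking expectations in
$f(o)-H^\omega f(o)=\sum gL^\omega f$ gives
\begin{equation}\label{id}
f(o)-\E_oH^\omega f(o)=\sum_x\rho\,\bar Lf+\sum_{x,y}D\,\nabla f .
\end{equation}
The sums converge absolutely by \eqref{dom}, since only $x\in W$
contributes. For $0\le f\le1$ put
$$X(f)=\sum_{x,y}|D|\,|\nabla f|,\qquad Y(f)=\sum_{x,y}m\,(\nabla f)^2 .$$
The Cauchy-Schwarz inequality gives $X^2\le2\varepsilon^2Y$, and
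$m\le\bar m+|D|$ gives $Y\le\sum\rho\,\bar\Gamma f+X$. Consequently
\begin{equation}\label{boot}
\sum\rho\,\bar\Gamma f\le1+2X(f)<\infty\quad\Longrightarrow\quad
X(f)\le3\varepsilon,\quad Y(f)\le2 .
\end{equation}
Indeed, the assumption yields $Y\le1+3X$ and
$X^2\le2\varepsilon^2(1+3X)$, so $X\le6\varepsilon^2+\sqrt2\,\varepsilon$.

(1) Let $u=\bar Hf$. By \eqref{square}, $\bar L(u^2)\le-\bar\Gamma u$
on $W$. Since $|\nabla(u^2)|\le2|\nabla u|$ and $H^\omega(u^2)\le1$,
formula \eqref{id} for $u^2$ shows that $u$ satisfies the assumption of
\eqref{boot}. Formula \eqref{id} for $u$ then gives
$|u(o)-\E_oH^\omega u(o)|\le X(u)\le3\varepsilon$. Finally,
$H^\omega u=H^\omega f$.

(2) Let $W\uparrow V$. Then $\rho,m,\bar m$ increase, and for the rest
of the proof $\rho,m,\bar m,D$ denote the limits. By Fatou's lemma the
defect formed with them is at most $\varepsilon^2$, so \eqref{boot}
remains valid. Also
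\begin{equation}\label{mass}
\lambda\sum\mu\rho=1-\E_ou^\omega_\lambda(o)\le1 .
\end{equation}
If $f$ has finite support, then $H^\omega f=0$ for large $W$. By
\eqref{dom} and dominated convergence, \eqref{id} becomes
\begin{equation}\label{id2}
f(o)=\sum_x\rho\,\bar Lf+\sum_{x,y}D\,\nabla f ,
\end{equation}
again with absolutely convergent sums.

Take finite sets $W_n\uparrow V$, and let $f_n=1-\bar H1$ with $\bar H$
formed on $W_n$. These functions have finite support and values in
$[0,1]$. They tend to $1$ pointwise because the mean graph is complete.
Moreover $\bar Lf_n=\lambda\mu$ on $W_n$ and $\bar Lf_n\le0$ off $W_n$.
By \eqref{square},
$$\bar L(f_n^2)\le\lambda\mu(2f_n-f_n^2)-\bar\Gamma f_n\le\lambda\mu-\bar\Gamma f_n .$$
So \eqref{id2} for $f_n^2$ and \eqref{mass} give the assumption of
\eqref{boot}, and $Y(f_n)\le2$. For any finite set $F$ of pairs it
follows that
$$X(f_n)\le\sum_F|D|\,|\nabla f_n|
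+2\Big(\sum_{(x,y)\notin F}\frac{D(x,y)^2}{m(x,y)+m(y,x)}\Big)^{1/2}.$$
Letting first $n\to\infty$ and then $F\uparrow V\times V$, we see that
$X(f_n)\to0$. Now \eqref{id2} gives
$f_n(o)\le\lambda\sum\mu\rho+X(f_n)$, whence $\lambda\sum\mu\rho\ge1$.
By \eqref{mass}, $u_\lambda^\omega(o)=0$ almost surely under $\PP_o$.
If $\eta_o=0$, then $o$ is isolated and $u_\lambda^\omega(o)=0$ as
well. Since $o$ is arbitrary, $u^\omega_\lambda=0$ almost surely.
\end{proof}

\section{Inequalities for the Green function}

In this section $(V,b,\mu)$ is a deterministic graph satisfying
\eqref{S}, $W$ is finite, $o\in W$ and $g=G(o,\cdot)$. By
\eqref{green}, $\sum\mu g\le1/\lambda$. Except in Theorem
\ref{removal}, we assume that $g>0$ on $W$.

The first two lemmas are versions of known facts. Inequality
\eqref{hardy} is the Hardy inequality attached to $\sqrt g$, see
\cite{KPP}. Inequality \eqref{copson} is a form of Copson's inequality
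for Green operators; related iterated estimates appear in \cite{GV}.
Lemma \ref{crossing} is an analytic form of the crossing inequalities
for supermartingales.

\begin{lem}
If $f$ vanishes off $W$, then
\begin{equation}\label{hardy}
\sum_W\frac{f^2\,\Gamma\sqrt g}{g}\le2\sum_WfLf .
\end{equation}
If $v\ge0$ is bounded, $v>0$ and $Lv\ge0$ on $W$, and $\nu,F\ge0$, then
\begin{equation}\label{copson}
\sum_W\frac{\nu\,(G(\nu F))^2}{v}\le4\sum_W\frac{\nu\,F^2\,(G\nu)^2}{v}.
\end{equation}
\end{lem}
\begin{proof}
Let $v\ge0$ be bounded and positive on $W$, and let $f$ vanish off $W$.
For $x\in W$ and $t=f(x)/v(x)$, the function $f^2/v-2tf+t^2v$ is
nonnegative and vanishes at $x$. Therefore
\begin{equation}\label{picone}
L(f^2/v)\le2(f/v)Lf-(f/v)^2Lv\qquad\text{on }W.
\end{equation}

Take $v=\sqrt g$, multiply by $v$ and sum. By the symmetry of $L$ we
get $\sum_Wf^2Lv/v\le\sum_WfLf$. Since $Lg\ge0$ on $W$, \eqref{square}
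gives $\Gamma v\le2vLv$ there. This proves \eqref{hardy}.

For \eqref{copson} take $f=G(\nu F)$. By \eqref{picone} and $Lv\ge0$,
we have $f^2/v\le2G(\nu Ff/v)$. Multiplying by $\nu$ and summing,
$$\sum_W\frac{\nu f^2}{v}\le2\sum_W\frac{\nu fF\,G\nu}{v}.$$
Now apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{lem}\label{crossing}
For $s>0$ and $x\in V$, each of the sums
\begin{gather*}
\sum_{z:\,g(z)\ge s}G(x,z)\sum_yb(z,y)(s-g(y))_+,\\
\sum_{z:\,g(z)\le s}G(x,z)\sum_yb(z,y)(g(y)-s)_+
\end{gather*}
is at most $\min(g(x),s)$.
\end{lem}
\begin{proof}
Let $v=\min(g,s)$ and $z\in W$. If $g(z)\ge s$, then
$Lv(z)\ge\sum_yb(z,y)(s-g(y))_+$. If $g(z)\le s$, then
$Lv(z)=Lg(z)+\sum_yb(z,y)(g(y)-s)_+$. In particular $Lv\ge0$ on $W$,
and both bounds follow from $G(Lv)=v$.
\end{proof}

For $y\in V$ put
$$h_y(x)=\sum_zG(x,z)b(z,y).$$
This is the mean number of jumps into $y$ of the killed walk started at
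$x$. By \eqref{S} and \eqref{green}, $h_y\le1/\lambda$. The energy of
$\sqrt g$ need not stay bounded as $W$ grows. The next theorem shows
that it does once each edge is weighted by $h_y(x)^2$.

\begin{thm}\label{key}
We have
$$\sum_{x,y}b(x,y)\big(\sqrt{g(x)}-\sqrt{g(y)}\big)^2h_y(x)^2\le\frac{252}{\lambda^2}.$$
\end{thm}
\begin{proof}
Write $h_y=h_y^++h_y^-+h_y^0$. Here $h_y^+$ collects the terms with
$g(z)>2g(y)$, $h_y^-$ those with $g(z)<g(y)/2$, and $h_y^0$ the rest.
Let $J^+,J^-,J^0$ be the sums in the statement with these three parts
in place of $h_y$.

We first show that for every $x$,
\begin{equation}\label{steep}
\sum_y(g(x)+g(y))\,h_y^\pm(x)^2\le\frac{6g(x)}{\lambda}.
\end{equation}
Expand $h_y^+(x)^2$ as a sum over pairs $z,z'\in W$. At the cost of a
factor $2$ we may assume $g(z')\ge g(z)$. Using $b(z,y)\le\mu(z)$, we
bound the left side of \eqref{steep} by $2\sum_zG(x,z)\mu(z)Q^+(g(z))$,
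where
$$Q^+(s)=\sum_{z':\,g(z')\ge s}G(x,z')\sum_{y:\,g(y)<s/2}b(z',y)(g(x)+g(y)).$$
If $g(y)<s/2$, then $g(x)+g(y)\le(2g(x)/s+1)(s-g(y))$. By Lemma
\ref{crossing},
$$Q^+(s)\le(2g(x)/s+1)\min(g(x),s)\le3g(x).$$
For $h_y^-$ we assume $g(z')\le g(z)$ instead. This gives the same
bound with $Q^+$ replaced by
$$Q^-(s)=\sum_{z':\,g(z')\le s}G(x,z')\sum_{y:\,g(y)>2s}b(z',y)(g(x)+g(y)).$$
If $g(y)>2s$, then $g(x)+g(y)\le(g(x)/s+2)(g(y)-s)$, so again
$Q^-(s)\le3g(x)$. As $G\mu\le1/\lambda$, \eqref{steep} follows. Since
$$b(x,y)\big(\sqrt{g(x)}-\sqrt{g(y)}\big)^2\le\mu(x)(g(x)+g(y)),$$
we conclude that $J^\pm\le6/\lambda^2$.

To estimate $J^0$, put for $k\in\mathbb{Z}$
$$A_k=\{2^k\le g<2^{k+1}\},\qquad B_k=A_{k-1}\cup A_k\cup A_{k+1},$$
$$f_k=G(\mu1_{B_k}),\qquad I_k=\sum gf_kLf_k=\sum_{B_k}\mu gf_k .$$
Then $f_k\le1/\lambda$, so $\sum_kI_k\le3/\lambda^2$. If $y\notin W$,
then $h_y^0=0$. If $y\in A_k$, then $h_y^0\le f_k$ by \eqref{S}, and so
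$$h_y^0(x)^2\le2f_k(y)^2+2\nabla f_k(x,y)^2 .$$
By \eqref{hardy}, and because $g\ge2^{k-1}$ on $B_k$,
$$\sum_{A_k}f_k^2\,\Gamma\sqrt g\le2^{k+2}\sum_{B_k}\mu f_k\le8I_k .$$
By \eqref{square}, and because $\sum gL(f_k^2)=f_k(o)^2\ge0$,
$$\sum_{x,y}b\,(\nabla\sqrt g)^2(\nabla f_k)^2\le2\sum g\,\Gamma f_k\le4I_k .$$
Hence $J^0\le24\sum_kI_k\le72/\lambda^2$. The sum in the statement is
at most $3(J^++J^-+J^0)\le252/\lambda^2$.
\end{proof}

For $y\ne o$, let $g^y$ be the Green function of $W$ with pole $o$ in
the graph obtained by removing all edges at $y$. Note that $g^y(y)=0$,
and that $g^y$ vanishes wherever $g$ does.

\begin{thm}\label{removal}
Let $(V,b,\mu)$ satisfy \eqref{S} and let $\lambda\ge4$. For every
finite $W$ and $o\in W$,
$$\sum_{y\ne o}\sum_xb(x,y)\frac{(g(x)-g^y(x))^2}{g(x)+g(y)}\le\frac{10^4}{\lambda^2}.$$
\end{thm}
\begin{proof}
Replacing $W$ by the connected component of $o$ in $W$ changes neither
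$g$ nor $g^y$. So we may assume that $g>0$ on $W$.

Fix $y\ne o$ and let $\nu=b(\cdot,y)$. The function
$\varphi=g-g^y-g(y)1_y$ vanishes off $W\setminus\{y\}$. On
$W\setminus\{y\}$ we have $Lg^y=1_o+\nu g^y$ and $L1_y=-\nu$, so
$$L\varphi=\nu\,(g(y)-g^y)=\nu\,(g(y)-g+\varphi).$$
The Green function of $W\setminus\{y\}$ is at most $G$. Therefore
$$|\varphi|\le G(\nu F),\qquad F=|g-g(y)|+|\varphi| .$$
Apply \eqref{copson} with $v=g+g(y)$, which satisfies $Lv\ge0$ on $W$.
Write $\|f\|^2=\sum_W\nu f^2/v$. Since $G\nu=h_y\le1/\lambda$, we obtain
$$\|\varphi\|\le2\|h_yF\|\le2\|h_y\,(g-g(y))\|+\frac2\lambda\|\varphi\| .$$
The last term is at most $\|\varphi\|/2$ and can be absorbed. Using
$(s-t)^2/(s+t)\le2(\sqrt s-\sqrt t)^2$, we arrive at
$$\|\varphi\|^2\le32\sum_xb(x,y)\big(\sqrt{g(x)}-\sqrt{g(y)}\big)^2h_y(x)^2 .$$
Sum over $y$ and apply Theorem \ref{key}.
\end{proof}

\section{Stability results}

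We return to the random graphs of Definition \ref{models}, with
$g=G^\omega(o,\cdot)$. The letter $C$ denotes constants that are
absolute in the site model and depend only on $K$ in the bond model.

\begin{lem}\label{site-lem}
In the site model, $\delta(\lambda,o,W)\le C/\lambda$ for $\lambda\ge4$.
\end{lem}
\begin{proof}
Let $y\ne o$. The function $g^y$ is independent of $\eta_y$, and it
equals $g$ when $\eta_y=0$. Both $g(x)$ and $g^y(x)$ vanish when
$\eta_x=0$. Hence
\begin{align*}
D(x,y)&=b(x,y)\,\E_o\big[(\eta_y-p(y))(g(x)-g^y(x))\big]\\
&=(1-p(y))\,\E_o\big[\omega(x,y)(g(x)-g^y(x))\big].
\end{align*}
By the Cauchy-Schwarz inequality,
$$\frac{D(x,y)^2}{m(x,y)+m(y,x)}\le
\E_o\Big[\omega(x,y)\frac{(g(x)-g^y(x))^2}{g(x)+g(y)}\Big].$$
Theorem \ref{removal}, applied to $(V,\omega,\mu)$, bounds the sum of
these terms by $10^4/\lambda^2$. For $y=o$ we have
$$0\le D(x,o)\le m(x,o)=b(x,o)\rho(x)\le\mu(x)\rho(x),$$
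so the remaining terms add up to at most $1/\lambda$.
\end{proof}

\begin{lem}\label{bond-lem}
In the bond model, $\delta(\lambda,o,W)\le256K^2/\lambda$ for
$\lambda\ge8K^2$.
\end{lem}
\begin{proof}
Only pairs with $x\in W$ and $b(x,y)>0$ contribute. Fix one, and write
$e=\{x,y\}$, $w=\omega(x,y)$, $\beta=b(x,y)$ and
$\mu_e=\min(\mu(x),\mu(y))$. Let $\E_e$ denote expectation over $w$
alone. Let $G^0$ be the Green function with $w$ replaced by $0$, and put
$$\psi=G^0(1_x-1_y),\quad r=\psi(x),\quad R=\psi(x)-\psi(y),\quad j=\psi(o).$$
These quantities are independent of $w$, and $R>0$. By \eqref{green}
and the maximum principle, $\psi(y)\le0\le\psi(x)$ and
$\psi(y)\le\psi\le\psi(x)$. Hence
$$0\le r\le R,\qquad |j|\le R,\qquad R\le G^0(x,x)+G^0(y,y)\le\frac2{\lambda\mu_e}.$$
The formula for a rank one perturbation reads
$G^\omega=G^0-\frac{w}{1+wR}\,\psi\otimes\psi$. It gives
\begin{equation}\label{rankone}
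\begin{gathered}
g(x)=G^0(o,x)-\frac{wjr}{1+wR},\qquad \nabla g(x,y)=\frac j{1+wR},\\
G^\omega(x,x)-G^\omega(x,y)=\frac r{1+wR}.
\end{gathered}
\end{equation}

By \eqref{B}, $\E[w;w>s]\le K\beta(\mu_e/s)^{1/2}$ for all $s>0$. Thus
\begin{equation}\label{upper}
\E_e\frac{w^2}{1+wR}\le\int_0^{1/R}\E[w;w>s]\,ds\le2K\beta(\mu_e/R)^{1/2}.
\end{equation}
Also $\E_e[w;w>1/R]\le K\beta(2/\lambda)^{1/2}\le\beta/2$, so
\begin{equation}\label{lower}
\E_e\frac{w}{(1+wR)^k}\ge2^{-k-1}\beta\qquad(k=1,2,3).
\end{equation}

Now $D(x,y)=\E[(w-\beta)g(x)]$. The covariance of $w$ and $w/(1+wR)$
under $\E_e$ is nonnegative and bounded by the left side of
\eqref{upper}. Using \eqref{rankone} and $r\le R$, we get
$$|D(x,y)|\le2K\,\E\big[\beta|j|(\mu(x)r)^{1/2}\big].$$
By \eqref{rankone} and \eqref{lower},
$$\E[\beta|j|]\le4\E[w|\nabla g(x,y)|]\le4(m(x,y)+m(y,x)),$$
$$\E[\beta|j|r]\le8\E\big[w|\nabla g(x,y)|\,G^\omega(x,x)\big].$$
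The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{bondterm}
\frac{D(x,y)^2}{m(x,y)+m(y,x)}\le
128K^2\mu(x)\,\E\big[\omega(x,y)|\nabla g(x,y)|\,G^\omega(x,x)\big].
\end{equation}

To sum over $y$, let $v=g(x)G^\omega(\cdot,x)/G^\omega(x,x)$. The
maximum principle gives $v\le g$, with equality at $x$. Hence
\begin{align*}
\sum_y\omega(x,y)|\nabla g(x,y)|
&\le\sum_y\omega(x,y)\big(\nabla v(x,y)+g(y)-v(y)\big)\\
&\le L^\omega v(x)+L^\omega(v-g)(x)\le\frac{2g(x)}{G^\omega(x,x)} .
\end{align*}
Insert this into \eqref{bondterm} and use $\sum\mu g\le1/\lambda$.
\end{proof}

\begin{thm}\label{main}
Consider the site model or the bond model. If the mean graph is
stochastically complete, then the random graph is almost surely
stochastically complete. If the mean graph is stochastically
incomplete, then the random graph is almost surely stochastically
incomplete.
\end{thm}
\begin{proof}
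By Lemmas \ref{site-lem} and \ref{bond-lem}, Theorem \ref{comparison}
applies with $\varepsilon=C\lambda^{-1/2}$ for all large $\lambda$. Its
part (2) is the first assertion.

Suppose that the mean graph is incomplete, and let $\mathcal I$ be the
event that the random graph is incomplete. Take $f=1$ in part (1) and
let $W\uparrow V$. This gives
$$\PP_o(\mathcal I)\ge\E_ou^\omega_\lambda(o)\ge\bar u_\lambda(o)-3C\lambda^{-1/2}.$$
In the site model, changing $\eta_o$ from $1$ to $0$ preserves
$\mathcal I$, by Lemma \ref{onevertex}. So
$\PP(\mathcal I)\ge\PP_o(\mathcal I)$ in both models. Since
$\sup\bar u_\lambda=1$, it follows that
$\PP(\mathcal I)\ge1-3C\lambda^{-1/2}$. Let $\lambda\to\infty$.
\end{proof}

The same estimates show that solutions of the Dirichlet problem
concentrate around their mean field values, uniformly over all graphs,
domains and boundary data.

\begin{thm}\label{quant}
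In both models, for $\lambda\ge C$, every finite $W$, every $o\in W$
and every $f:V\to[0,1]$,
$$|\E_oH^\omega f(o)-\bar Hf(o)|\le C\lambda^{-1/2},\qquad
\Var_oH^\omega f(o)\le C\lambda^{-1/2}.$$
\end{thm}
\begin{proof}
The first bound is Theorem \ref{comparison}(1). For the second we use
the Efron-Stein inequality \cite{ES}: a bounded function $Z$ of
countably many independent variables satisfies
$\Var Z\le\sum_i\E(Z-Z_i)^2$ whenever $Z_i$ is a function of the
variables other than the $i$-th. Let $u=H^\omega f$, and let $u'$ be
the corresponding solution after a set $F$ of edges is removed. From
$u'-u=G^\omega(L^\omega u')$ we get
\begin{equation}\label{change}
u'(o)-u(o)=\sum_{\{x,y\}\in F}\omega\,\nabla g\,\nabla u' .
\end{equation}

In the site model let $F$ consist of the edges at $y\ne o$, and put
$$\Phi(y)=\sum_x\omega(x,y)(g(x)-g(y))_+ .$$
Since $L^\omega g(y)\le0$, \eqref{change} is at most $2\Phi(y)$ in
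absolute value. Expanding $\Phi(y)^2$ as in the proof of \eqref{steep},
$$\sum_y\Phi(y)^2\le2\sum_{x\in W}\mu(x)g(x)
\sum_{x',y:\ g(x')\ge g(x)>g(y)}\omega(x',y)\nabla g(x',y).$$
The inner sum is at most $1$, as one sees by summing $L^\omega g$ over
$\{g\ge g(x)\}$. So the variance is at most $8/\lambda$.

In the bond model let $F=\{e\}$, with the notation of Lemma
\ref{bond-lem}, and put $j'=\nabla u'(x,y)$. From
$u-u'=-w\nabla u(x,y)\psi$ we get $\nabla u(x,y)=j'/(1+wR)$. By
\eqref{change}, \eqref{rankone}, \eqref{upper}, \eqref{lower} and
$|j|\le R$,
$$\E_e(u'(o)-u(o))^2\le2K(\mu_eR)^{1/2}\beta|j|\,j'^2
\le32K(2/\lambda)^{1/2}\,\E_e\big[w|\nabla g|(\nabla u)^2\big].$$
It remains to observe that
$$\sum_e\omega|\nabla g|(\nabla u)^2\le\sum g\,\Gamma^\omega u
\le-\sum gL^\omega(u^2)\le1 .\qedhere$$
\end{proof}

\section{Applications to the physical Laplacian}

A locally finite graph $(V,E)$ without loops or multiple edges is
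identified with the weighted graph $(V,1_E,1)$. It is stochastically
incomplete exactly when one of its connected components is.

\subsection{Percolation and random graphs}

\begin{thm}\label{randomgraph}
Let $p:V\to(0,1]$, and let $q:V\times V\to[0,1]$ be symmetric, with
$q(x,x)=0$ and $\sum_yq(x,y)p(y)<\infty$. Keep each vertex $x$ with
probability $p(x)$, and join two kept vertices $x,y$ with probability
$q(x,y)$, all independently. The resulting graph is almost surely
stochastically complete if the weighted graph with
$$b(x,y)=p(x)p(y)q(x,y),\qquad\mu(x)=p(x)$$
is stochastically complete. Otherwise it is almost surely
stochastically incomplete.
\end{thm}
\begin{proof}
Regard the deleted vertices as isolated. Given the indicators $\eta_x$
of the kept vertices, the random graph is a bond model with $K=1$ and
mean graph $(V,\eta_x\eta_yq(x,y),1)$. The latter is a site model whose
mean graph is the one in the statement. Apply Theorem \ref{main} twice.
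\end{proof}

\begin{cor}\label{perc}
On every locally finite graph, Bernoulli percolation with site
parameter $p\in(0,1]$ and bond parameter $q\in(0,1]$ almost surely
preserves both stochastic completeness and stochastic incompleteness.
\end{cor}
\begin{proof}
The weighted graph of Theorem \ref{randomgraph} has Laplacian
$pq\,\Delta$.
\end{proof}

\begin{cor}
Let $(V,E)$ be stochastically incomplete. Then $V$ can be partitioned
into infinitely many sets, each inducing a stochastically incomplete
subgraph. Likewise, $E$ can be partitioned into infinitely many sets
$E_i$ such that every $(V,E_i)$ is stochastically incomplete.
\end{cor}
\begin{proof}
Give each vertex, respectively each edge, the colour $i\ge1$ with
probability $2^{-i}$, independently. Apply Corollary \ref{perc} to each
colour.
\end{proof}

\begin{rem}
The mean graph often has symmetries that the samples lack. For example,
take disjoint sets $S_r$ of finite sizes $S(r)\ge1$, with $S(0)=1$.
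Join each pair in $S_r\times S_{r+1}$ with probability $q_r>0$. The
mean graph is weakly spherically symmetric, so by \cite[Theorem 5]{KLW}
it is stochastically complete if and only if
$$\sum_{r=0}^\infty\frac{S(0)+\dots+S(r)}{q_rS(r)S(r+1)}=\infty .$$
By Theorem \ref{randomgraph} the same series decides the question for
the random graph, for arbitrary sequences $S(r)$ and $q_r$.
\end{rem}

\subsection{Random conductances}

For a random variable $\xi\ge0$ and a graph $(V,E)$, let $V^\xi$ be the
weighted graph with $\mu\equiv1$ whose edges carry independent copies
of $\xi$. The counterexamples below use T. Lyons' idea \cite{TLyons} of
separating two processes by making their exit distributions singular.

\begin{thm}\label{threehalves}
Let $0<\E\xi<\infty$.
\begin{enumerate}
\item Suppose that $\PP(\xi>t)=O(t^{-3/2})$. Then for every locally
finite graph, $V^\xi$ is almost surely stochastically complete if $V$
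is, and almost surely stochastically incomplete otherwise.
\item Suppose that this tail bound fails. Then there are locally finite
trees $T_1,T_2$ such that $T_1$ is stochastically incomplete and $T_2$
is stochastically complete, while almost surely $T_1^\xi$ is complete
and $T_2^\xi$ is incomplete.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\E\xi=1$. The tail bound in (1) implies \eqref{B},
so (1) follows from Theorem \ref{main}. We prove (2) in four steps.

\emph{Step 1: parameters.} Let $S_a$ be a sum of $a$ independent copies
of $\xi$, independent of $\xi$, and put
$$\kappa(a)=\E\frac{\xi S_a}{\xi+S_a}.$$
Then $\kappa(a)\to1$ as $a\to\infty$. By Jensen's inequality,
$$1-\kappa(a)\ge\E\frac{\xi^2}{\xi+a}\ge\frac a2\,\PP(\xi>a).$$
So $a(1-\kappa(a))^2$ is unbounded. Choose integers
$2\le\alpha_1<\alpha_2<\cdots$ with $\kappa(\alpha_i)\ge1/2$ and
$\alpha_i(1-\kappa(\alpha_i))^2\ge2^i$. Let $(a_n)_{n\ge0}$ list them
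in order, with $\alpha_i$ repeated
$\lceil(1-\kappa(\alpha_i))^{-2}\rceil$ times. Choose $a_n'\ge a_n$
with $1-\kappa(a_n')\le(1-\kappa(a_n))/2$, and put
$$\theta_n=\frac{\kappa(a_n)}{\kappa(a_n)+\kappa(a_n')}.$$
Then $\theta_n\to1/2$ and $1/2-\theta_n\ge(1-\kappa(a_n))/8$. Hence
\begin{equation}\label{series}
\sum_n\frac1{a_n}<\infty,\qquad\sum_n(\theta_n-1/2)^2=\infty .
\end{equation}

\emph{Step 2: a tree $T$.} Each vertex $v$ of generation $2n$ has $M_n$
children of type $0$ and $M_n$ children of type $1$. These in turn have
$a_n$ and $a_n'$ children respectively. We take $M_0=1$ and choose the
other $M_n$ below. The \emph{star} of $v$ consists of $v$ and its
children.

In $T^\xi$, let $\xi_z$ be the weight of the edge from $z$ to its
parent, and let $S(z)$ be the total weight of the edges from $z$ to its
children. For $v$ in generation $2n\ge2$ put
$$c_z=\frac{\xi_zS(z)}{\xi_z+S(z)},\qquad C_v=\xi_v+\sum_zc_z,$$
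where $z$ runs over the children of $v$. Suppose that $C_v>0$. By the
series and parallel laws, the walk from $v$ leaves the star towards the
parent of $v$ with probability $\xi_v/C_v$, and through $z$ with
probability $c_z/C_v$. Its mean exit time is
$$\frac1{C_v}\Big(1+\sum_z\frac{\xi_z}{\xi_z+S(z)}\Big).$$
Call $v$ \emph{good} if $C_v>0$ and
\begin{enumerate}
\item[(i)] the mean exit time is at most $2/a_n$;
\item[(ii)] the exit towards the parent has probability at most $1/a_n$;
\item[(iii)] the probability of an exit through a child of type $0$ is
within $1/a_n$ of $\theta_n$.
\end{enumerate}
By exchangeability, $\E[\xi/(\xi+S_a)]\le1/(a+1)$. Also
$\kappa(a_n)+\kappa(a_n')\ge1$. The law of large numbers therefore shows
that $\PP(v\text{ is good})\to1$ as $M_n\to\infty$. The size of
generation $2n$ does not depend on $M_n$. So we can choose
$M_1,M_2,\dots$ successively such that all of generation $2n$ is good
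with probability at least $1-2^{-n}$. Almost surely, all large even
generations are then good.

For unit weights the same computation applies with $a/(a+1)$ in place
of $\kappa(a)$. When choosing $M_n$ we can therefore also require that
(i)--(iii) hold in the unweighted tree, with $1/2$ in place of
$\theta_n$.

\emph{Step 3: the walks on $T$ and $T^\xi$.} Fix weights for which all
large even generations are good. Then $T^\xi$ has infinite components.
Start the walk in any one of them. For large $n$, let $v_n$ be the
first vertex of generation $2n$ that it visits. Call \emph{stage} $n$
the part of the walk from that visit until the exit from the star of
$v_n$. Stage $n$ ends no later than stage $n+1$ begins.

Let $\sigma_n\in\{0,1\}$ be independent with
$\PP(\sigma_n=0)=\theta_n$. By (ii), (iii) and the strong Markov
property, we can couple these variables with the walk so that stage $n$
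ends through a child of type $\sigma_n$, except with probability at
most $2/a_n$. By \eqref{series} there are almost surely only finitely
many exceptions. From some time on, the walk is thus a concatenation of
stages, and $v_{n+1}$ is a grandchild of $v_n$ through a child of type
$\sigma_n$. By (i) and \eqref{series} the walk explodes. Apart from
finitely many vertices, the $v_n$ are the only vertices of even
generation that it visits. All of this holds for the unweighted tree as
well, with fair coins $\sigma_n$.

By \eqref{series} and Kakutani's theorem \cite{Kak}, the biased and the
fair laws of $(\sigma_n)_{n\ge N}$ are mutually singular for every $N$.
Hence there are $n_1<n_2<\cdots$ and sets $\mathcal E_k$ of words
$(\sigma_n)_{n_k\le n<n_{k+1}}$ with biased probability at least
$1-2^{-k}$ and fair probability at most $2^{-k}$. A vertex of
generation $2n_{k+1}$ determines such a word through the types of its
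ancestors. Put the vertex in $Z_1$ if its word lies in $\mathcal E_k$,
and in $Z_2$ otherwise. By the Borel-Cantelli lemma, the walk on
$T^\xi$ almost surely visits infinitely many vertices of $Z_1$ and only
finitely many of $Z_2$. For the walk on $T$ the roles of $Z_1$ and
$Z_2$ are reversed.

\emph{Step 4: adding leaves.} Obtain $T_i$ from $T$ by attaching
$\ell(v)$ new leaves to each $v\in Z_i$. Consider the probability,
given the weights, that the walk at $v$ next jumps to a new leaf and
stays there for at least unit time. As $\ell(v)\to\infty$, it converges
in probability to $\E[\xi e^{-\xi}]>0$; for unit weights it tends to
$e^{-1}$. We can thus choose the $\ell(v)$ so that in $T_i$, and almost
surely in $T_i^\xi$, it exceeds a fixed positive constant for all but
finitely many $v\in Z_i$.

Erasing the time spent in the new leaves gives back the walk of Step 3.
If that walk visits only finitely many vertices of $Z_i$, then only
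finitely many excursions to leaves were erased, and the lifetime is
finite. If it visits infinitely many, then the conditional
Borel-Cantelli lemma provides infinitely many waiting times of length
at least one, and the lifetime is infinite. Walks in finite components
do not explode. The assertions about $T_1$ and $T_2$ now follow from
Step 3.
\end{proof}

\begin{rem}\label{det-rem}
Take instead $a_n=a_n'=2^{n+1}$. Give weight $2$ to the edge from each
child of type $0$ to its parent, and weight $1$ to all other edges.
Steps 2--4 apply with $\theta_n=2/3$. So a deterministic choice of
weights in $\{1,2\}$ can change stochastic completeness in either
direction. By Theorem \ref{threehalves}, an i.i.d.\ choice almost
surely cannot.
\end{rem}

\section{Further remarks}

(1) Multiplying all edge weights by a constant does not affect
stochastic completeness. So Corollary \ref{perc} extends to every
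weighted graph whose individual jump rates $b(x,y)/\mu(x)$ are bounded.
Some restriction of this kind is needed. The half-line with
$\mu\equiv1$ and $b(n,n+1)=(n+1)^3$ is stochastically incomplete, but
every nontrivial percolation on it has only finite clusters.

(2) In Corollary \ref{perc} the exceptional null set may depend on the
parameters. Couple all parameters in the usual way, by uniform labels.
Does the conclusion almost surely hold for all of them at once?
Stochastic completeness is not monotone, so this does not follow from
our results.

(3) Theorem \ref{randomgraph} suggests a continuous version. Take a
Poisson process of intensity $\mu$ on a measure space, and join two of
its points $x,y$ with probability $q(x,y)$. We expect this graph to be
almost surely stochastically complete exactly when the jump process
with kernel $q(x,y)\mu(dy)$ is conservative. We have not proved this.

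\end{document}
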